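# Steering a Soliton of the Gauged Fokas-Lenells Equation to Any Waveform by Varying Dispersion and Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the known management schemes for the Davydova-Lashkin-Fokas-Lenells equation (DLFLE), dispersion and nonlinearity are tied together, and an isolated soliton keeps its shape. We let the two coefficients vary independently in time, without gain or forcing, and prove global approximate controllability on the line. Every bright one-soliton can be brought arbitrarily close to any waveform with the same mass $\int|u_x|^2dx$, the distance being the $L^2$ norm of $u_x$. The same holds for a generic initial pulse, and each scheme tolerates small errors in the input. In particular, a soliton can be compressed by any factor or converted into any multi-soliton of equal mass. The proof makes the pulse emit a weak long wave and then sends that wave back through it.

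## 1. Introduction

Soliton management aims to shape a pulse by varying the medium along its path [1]. For ultrashort pulses a standard model is the Fokas-Lenells equation (FLE) [2, 3], which adds spatio-temporal dispersion and nonlinear dispersion to the nonlinear Schrödinger equation. With a varying dispersion $d_1$ and a varying nonlinearity $d_2$ it reads

$$iU_T+a_1d_1(T)U_{XX}-a_2U_{XT}+d_2(T)|U|^2(U+ia_2U_X)=0 .\tag{1}$$

For constant coefficients the bright $N$-soliton solutions are known [4]. Dutta, Talukdar, Saharia and Nandy [5] took $d_1=d_2$, derived the one- and two-soliton solutions (1SS and 2SS), and proposed the varying coefficient as a means of producing desired waves. Later work on bright solitons [6], like earlier work on dark ones [7], allows $d_1\ne d_2$ but adds a gain term fixed by a Wronskian condition. In [5–7] a rescaling of the field and of time restores constant coefficients. The coefficients therefore change the speed and height of a soliton, but not its width or shape.

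Here we drop the integrability condition and ask which waveforms can be produced. We show that, up to an arbitrarily small error, every waveform of the right mass can. We know of no earlier controllability theorem for FLE. The closest results concern other equations and use controls that depend on space. Muñoz [8] steered a generalized KdV soliton to a rescaled soliton, and external potentials control Schrödinger equations in [9–11]. Our two controls depend on time alone.

The overall plan, phase control followed by transport of the density, is borrowed from Beauchard and Pozzoli [10]. We also use averaging of oscillating controls [12], loop algebra actions [13], the development of a path into a matrix group [14], and the principle that a dense Lie algebra has dense orbits in Hilbert space [15]. The new mechanism is that the pulse itself creates the wave that controls its phase.

Section 2 transforms Eq. (1) into DLFLE, states the main result and develops the method. Section 3 obtains control of the phase and the amplitude and applies it to solitons. Section 4 concludes.

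## 2. Recording and Replay Method

### 2.1 DLFLE and the main result

Let $n=1/a_2$ and $m=a_1/a_2>0$. As in [5], up to the direction of time, put

$$U=n\sqrt m\,e^{i(nX+2mn\int d_1dT)}u,\qquad x=X+m\int d_1\,dT,\qquad t=mn^2T .$$

With $a=-d_1$ and $b=-d_2$, Eq. (1) becomes DLFLE:

$$u_{xt}-a(t)u+ib(t)|u|^2u_x=0 .\tag{2}$$

We write $v=u_x$ and $\langle x\rangle=(1+x^2)^{1/2}$. The $L^2$ norm is $\|\cdot\|$, and $\|v\|^2$ is the *mass*.

A *scheme* is a finite sequence of stages of unit duration. In each stage $a$ is a nonzero real constant and $b\in C_c^\infty(0,1)$ is real. A smooth change of time that is flat at the junctions turns a scheme into smooth coefficients on any prescribed time interval.

Linear waves travel to the left when $a>0$. We call $+\infty$ the *upstream* end if $a>0$, and $-\infty$ if $a<0$. A *solution* on a stage is a distributional solution of Eq. (2) with

$$v\in C([0,1];L^2_{\rm loc}),\qquad u\in L^2(0,1;H^1_{\rm loc}),\qquad v(0)\in L^2,$$

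such that $\|u(x,\cdot)\|_{L^2(0,1)}\to0$ at the upstream end. This includes every solution in $C([0,1];H^1)$. Successive stages are joined by continuity of $v$.

The nonlinear term only rotates the phase of $v$, so

$$\partial_t|v|^2=a\,\partial_x|u|^2,\qquad |v(x,t)|\le|v(x,0)|+|a|\int_0^t|u|\,dt' .\tag{3}$$

For $a>0$ this gives

$$\int_x^\infty|v(t)|^2+a\int_0^t|u(x,t')|^2dt'=\int_x^\infty|v(0)|^2 ,\tag{4}$$

and the mirror identity holds for $a<0$. Thus the mass never increases, and it is conserved if $u$ vanishes in the above sense at both ends.

**Lemma 1.** *Every datum $v_0\in L^2$ has a solution for every scheme.*

*Proof.* Consider one stage with $a>0$, and cut the datum off for $x>j$. On each bounded interval, Eq. (2) with $u=-\int_x^jv$ is an ordinary differential equation in $L^2$, which is globally solvable by Eq. (4). Call the resulting solution $(u_j,v_j)$. Eqs. (3) and (4) give

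$$\|u_j(x,\cdot)\|^2\le a^{-1}\int_x^\infty|v_0|^2,\qquad |v_j|\le|v_0|+C .$$

Hence $u_j(x,\cdot)-u_j(x',\cdot)$ is bounded in $W^{1,1}(0,1)$, while $u_j(x',\cdot)$ is uniformly small in $L^2$ for large $x'$. So $u_j(x,\cdot)$ is precompact in $L^2$. Take a subsequence that converges at every integer $x$. Gronwall's inequality to the left of each integer gives convergence of $v_j$ in $C([0,1];L^2_{\rm loc})$. The limit is a solution. ∎

We do not need uniqueness, because our result holds for every solution. Write $v_0\rightsquigarrow v_1$ if for each $\varepsilon>0$ there are a scheme and $\delta>0$ such that every solution with $\|v(0)-v_0\|<\delta$ ends within $\varepsilon$ of $v_1$ in $L^2$. This relation is transitive, and the set of such $v_1$ is closed.

For $v\in\mathcal X=L^1\cap L^2$ put

$$z[v](x)=-\int_x^\infty v,\qquad I(v)=\int_{\mathbb R}|z[v]|^2v\,dx .$$

Call $v$ *admissible* if $|v|\le C\langle x\rangle^{-5/4}$, $\int v=0$ and $I(v)\ne0$.

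**Theorem.** *Let $v_0\in C^1(\mathbb R)$ be admissible and nowhere zero. Then $v_0\rightsquigarrow v_1$ for every $v_1\in L^2(\mathbb R)$ with $\|v_1\|=\|v_0\|$. Six stages suffice.*

Section 3.4 shows that every bright 1SS satisfies these hypotheses.

When $b=0$, Eq. (4) gives uniqueness, and $v(t)=S(at)v(0)$, where $S(s)$ is the unitary Fourier multiplier $e^{-is/k}$. Hence $v\rightsquigarrow S(s)v$. For $s>0$ and $v\in\mathcal X$, summing the Picard series gives

$$S(s)v(x)=v(x)-\int_0^\infty K(y)v(x+y)\,dy,\qquad K(y)=\sqrt{s/y}\,J_1(2\sqrt{sy}).\tag{5}$$

The kernel is real and bounded and has isolated zeros. Also $K(0)=s$ and $|K'(y)|\le C_s\langle y\rangle^{-5/4}$.

### 2.2 Two approximations

For weak dispersion the pulse obeys the equation

$$\dot w=-ib(t)\,|M(t)+z[w]|^2w\tag{6}$$

in $\mathcal X$, where $M\in L^2(0,1)$ is the field arriving from upstream. Eq. (6) preserves $|w|$, so it is globally solvable.

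**Lemma 2.** *Fix $b$ and $v_0\in\mathcal X$. Let $a=\nu\downarrow0$ and $\Lambda=\nu^{-3/4}$, and let $v^c$ be $v$ cut off to the core $|x|<\Lambda$. Suppose that $v^c(0)\to v_0$ in $\mathcal X$ and that $M=u(\Lambda,\cdot)$ stays bounded in $L^2$. Then $\sup_t\|v^c-w\|_{\mathcal X}\to0$, where $w$ solves Eq. (6) with $w(0)=v_0$. For $a=-\nu$ the same holds with $M=u(-\Lambda,\cdot)$ and with $\int_{-\infty}^xw$ in place of $z[w]$.*

*Proof.* On the core, $u=M+z[v^c]$. Since $\nu\Lambda\to0$, Eq. (3) and Gronwall's inequality bound $\|v^c\|_{\mathcal X}$. So $v^c$ solves Eq. (6) with an added term of size $O(\nu\Lambda)$ in $L^1(0,1;\mathcal X)$. On bounded sets, the right side of Eq. (6) has the integrable Lipschitz constant $C(1+|M(t)|^2)$. Gronwall's inequality finishes the proof. ∎

Outside the core we need a weak wave that stays linear although $b$ is large. Fix a real $f\in C_c^\infty(0,1)$ and a unit complex number $e$. For small $\eta>0$ set

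$$N=\eta^{-3/2},\qquad \Phi(y,t)=\eta\,e\,f(t+y/N^2)\cos(Nt-y/N).$$

Then $\Phi_{yt}=\Phi+\mathcal E$, where $\mathcal E=\eta eN^{-2}f''\cos(Nt-y/N)$. On the rectangle $[0,N^2]\times[0,1]$, the wave $\Phi$ vanishes along $t=1$ and along $y=N^2$.

**Lemma 3.** *Let $u(y,t)$ solve Eq. (2) on this rectangle with $a=1$ and $|b|\le C_0/\eta$. Put $p=u-\Phi$ and $q=p_y$. If $\|q(\cdot,0)\|+\|p(N^2,\cdot)\|\le C_0\eta^2$ and $\eta$ is small, then*

$$\sup_t\|q(\cdot,t)\|+\sup_y\|p(y,\cdot)\|\le C\eta^2 ,$$

*with $C$ independent of $\eta$. For $a=-1$ the same holds with $\Phi(y,1-t)$ in place of $\Phi$ and with the boundary hypothesis at $y=0$.*

*Proof.* We have $q_t=p-ib|u|^2(q+\Phi_y)-\mathcal E$. Since $|\Phi|\le C\eta$ and $|\Phi_y|\le C\eta/N$,

$$Q:=|b||u|^2|\Phi_y|+|\mathcal E|\le C(\eta^2+|p|^2)/N .$$

As in Eq. (3),

$$\big|\partial_t|q|^2-\partial_y|p|^2\big|\le2|q|Q,\qquad |q(y,t)|\le|q(y,0)|+\int_0^t(|p|+Q)\,dt' .$$

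Define the continuous function

$$D(T)^2=\sup_{t\le T}\|q(\cdot,t)\|^2+\sup_y\int_0^T|p|^2dt .$$

Integrating the first inequality and using $\int|q|\,dy\le ND$ gives

$$D^2\le C\eta^4+C\eta^2D+\frac{CD^2}{N}\int_0^{N^2}\sup_{t\le T}|q|\,dy .$$

As long as $D\le\eta^{7/4}$, the second inequality bounds the last integral by $CN^2\eta^{7/4}$. The last term is then at most $C\eta^{1/4}D^2$ and can be absorbed. Thus $D\le C\eta^2$, and by continuity this holds up to $T=1$. The case $a=-1$ is identical. ∎

### 2.3 Two effective flows

Given $e$, define the vector fields

$$A(w)=-i|z[w]|^2w,\qquad B(w)=-i\,\mathrm{Re}(\bar e\,z[w])\,w$$

on $\mathcal X$. Let $\mathcal G$ be the group generated by their flows. All its elements preserve $|w|$.

**Proposition 4.** *Let $v_0$ be admissible, $I=I(v_0)$ and $e=-iI/|I|$. Then $v_0\rightsquigarrow g(v_0)$ for every $g\in\mathcal G$, by schemes of two stages.*

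*Proof.* Choose real $\beta,\gamma\in C_c^\infty(0,1)$ such that $g$ is the time-one map of

$$\dot w=\beta A(w)+\gamma B(w).\tag{7}$$

Choose $f=1$ on the support of $\gamma$. We fix a small $\eta$ and then let $\nu\to0$. Below, $o(1)$ refers to this limit, and the constants in $O(\cdot)$ are independent of $\eta$ once $\nu$ is small.

Take any solution with $\|v(0)-v_0\|<\nu$. Then $v^c(0)\to v_0$ in $\mathcal X$, and the initial mass outside the core is $O(\Lambda^{-3/2}+\nu^2)=o(\nu)$. To the right of the core use $y=\nu(x-\Lambda)$. This changes $a=\pm\nu$ into $a=\pm1$, leaves $b$ unchanged, and divides the mass by $\nu$.

*Recording.* In the first stage take

$$a=-\nu,\qquad b=\tau',\qquad \tau(t)=\eta|I|^{-1}f(1-t)\cos(N(1-t)) .$$

Note that $|b|\le C\eta^{-1/2}$. By the mirror image of Eq. (4), $u(-\Lambda,\cdot)\to0$ in $L^2$. By Lemma 2, $v^c(t)$ is within $o(1)$ of $w(t)=\exp(\tau(t)\tilde A)v_0$, where $\tilde A(w)=-i|\int_{-\infty}^xw|^2w$. In particular, $v^c(1)\to v_0$ in $\mathcal X$.

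Since $\int v_0=0$, we have $\int w(t)\,dx=-i\tau(t)I+O(\eta^2)$. Therefore, in $L^2(0,1)$,

$$u(\Lambda,t)=u(-\Lambda,t)+\int v^c\,dx=\Phi(0,1-t)+O(\eta^2).$$

Lemma 3 with $a=-1$ now applies. At the end of the stage, $u_y$ is within $O(\eta^2)$ of $\Phi_y(\cdot,0)$ in $L^2(0,N^2)$. The flux through $y=N^2$ is $O(\eta^4)$, so Eq. (3) also gives $\int_{N^2}^\infty|u_y|^2dy=O(\eta^4)$.

*Replay.* In the second stage take

$$a=\nu,\qquad b=\beta+\eta^{-1}\gamma\cos Nt .$$

Eq. (4) bounds the trace of $u$ at $y=N^2$ by $O(\eta^2)$. Lemma 3 with $a=1$ then gives, in $L^2(0,1)$,

$$M(t)=u(\Lambda,t)=\eta ef(t)\cos Nt+O(\eta^2).$$

By Lemma 2, $v^c$ is within $o(1)$ of the solution $w$ of Eq. (6) with this $M$ and with $w(0)=v_0$. Expanding the square in Eq. (6) gives, in $L^1(0,1;\mathcal X)$,

$$\dot w=(\beta+\sigma')A(w)+\gamma(1+\cos2Nt)B(w)+O(\eta),$$

where $\sigma(t)=\eta^{-1}\int_0^t\gamma\cos Nt'\,dt'=O(\eta^{1/2})$.

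Put $\tilde w=\exp(-\sigma A)w$. This removes the large term $\sigma'A$ exactly, and

$$\dot{\tilde w}=\beta A(\tilde w)+\gamma(1+\cos2Nt)B(\tilde w)+O(\eta^{1/2}).$$

So $\dot{\tilde w}$ is bounded in $L^1(0,1;\mathcal X)$. An integration by parts shows that the term with $\cos2Nt$ has a primitive of size $O(1/N)$. Comparison with Eq. (7) gives

$$\|v^c(1)-g(v_0)\|=O(\eta^{1/2}).$$

Finally, $\|g(v_0)\|=\|v_0\|$ and the total mass has not increased. Hence the mass outside the core is $O(\eta^{1/2})$. Since $\eta$ is arbitrary, the claim follows. ∎

## 3. Control of DLFLE

### 3.1 Control of the phase

On a half-line $[x_1,\infty)$, the fields $A$ and $B$ depend only on the values of $w$ in that half-line.

**Proposition 5.** *Let $w_0\in\mathcal X$ be $C^1$ and nowhere zero on $[x_1,\infty)$, and let $|e|=1$. The orbit $\mathcal Gw_0$ is dense, in $L^2(x_1,\infty)$, among the functions of modulus $|w_0|$.*

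*Proof. Step 1: planar curves.* Use the arc length $\ell=\int_x^\infty|w_0|\in(0,L]$, and let primes denote $d/d\ell$. Identify $\mathbb C$ with the horizontal plane of $\mathbb R^3$, whose standard basis is $e_1,e_2,e_3$.

If $|w|=|w_0|$, then $Z=\bar ez[w]$ is a curve starting at the origin. Its unit tangent is $E=(\cos\theta,\sin\theta,0)$, where $e^{i\theta}=-\bar ew/|w|$, and its normal is $\mathsf n=e_3\times E$. The two flows become

$$\dot\theta=-|Z|^2,\qquad\dot\theta=-Z_1 .$$

Write $\theta=\theta_0+\phi$, where $\theta_0\in C^1(0,L]$ belongs to $w_0$. Take $\phi$ in the real Hilbert space

$$\mathcal H=\{\phi\in H^1(0,L):\phi(0)=0\},\qquad\langle\phi_1,\phi_2\rangle=\int\phi_1'\phi_2'\,d\ell .$$

Both fields are smooth and bounded on $\mathcal H$. Every measurable unimodular function is an almost everywhere limit of functions $e^{i\phi}$. So it suffices to prove that the orbit of $0$ is dense in $\mathcal H$.

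*Step 2: the Lie algebra.* Let $R(\ell,\ell')$ be the propagator of $r'=\mu E\times r$, and let $R(\ell)=R(\ell,0)$. It is entire in $\mu$ and satisfies

$$R^T=R^{-1},\qquad |R(\ell,\ell')|\le e^{|\ell-\ell'||\mathrm{Im}\,\mu|}.\tag{8}$$

Its even Taylor coefficients preserve the horizontal and vertical subspaces. Its odd ones map each of these subspaces into the other.

Let $\mathfrak g$ be the real span of the monomials $\mu^{-j}c$, $j\ge1$, with $c$ horizontal for odd $j$ and vertical for even $j$. It is a Lie algebra under the cross product. For $\zeta\in\mathfrak g$ expand

$$W^\zeta=R(\ell)\zeta=\sum_jW_j\mu^j .$$

Then $W_j'=E\times W_{j-1}$, and $W_0=F_\zeta e_3$ defines a smooth vector field $F_\zeta$ on $\mathcal H$. Direct integration gives

$$F_{\mu^{-1}e_2}=Z_1,\qquad F_{\mu^{-2}e_3}=-\tfrac12|Z|^2 .$$

Under the variation $\delta\theta=F_\zeta$ we have $\delta E=W_0\times E$. The part $V=W^\zeta_{\le0}$ with nonpositive powers satisfies $V'=\mu E\times V+\mu\,\delta E$ and $V(0)=\zeta$. Hence, for any constant vector $c$,

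$$\delta(Rc)=V\times Rc-R(\zeta\times c)=-W^\zeta_{>0}\times Rc ,$$

since the first two expressions solve the same linear equation and vanish at $\ell=0$. Let $[\,\cdot\,]_0$ denote the coefficient of $\mu^0$. As $W_0^\zeta\times W_0^\xi=0$, we obtain

$$[F_\zeta,F_\xi]=-e_3\cdot\big[W^\zeta_{>0}\times W^\xi_{<0}+W^\zeta_{<0}\times W^\xi_{>0}\big]_0=-F_{\zeta\times\xi}.$$

The elements $\mu^{-1}e_2$ and $\mu^{-2}e_3$ generate in turn $\mu^{-3}e_1$, $\mu^{-4}e_3$, $\mu^{-5}e_1$ and $\mu^{-5}e_2$. Further brackets with the two generators give every monomial of $\mathfrak g$ with $j\ge4$.

*Step 3: a normal vector.* Let $\mathcal O$ be the closure of the orbit, and suppose $\mathcal O\ne\mathcal H$. In a Hilbert space, the points that have a nearest point in a given nonempty closed set are dense [16]. So some $\phi^*\notin\mathcal O$ has a nearest point $\phi_*\in\mathcal O$. Put $h=(\phi^*-\phi_*)'$, a nonzero element of $L^2(0,L)$.

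For $g\in\mathcal G$ and either generator $F$, the curve $t\mapsto g\,e^{tF}g^{-1}\phi_*$ lies in $\mathcal O$. Its tangent at $t=0$ is therefore orthogonal to $\phi^*-\phi_*$. Take $g$ to be a product of flows and differentiate once in each flow time at zero. This shows that all iterated brackets at $\phi_*$ are orthogonal to $\phi^*-\phi_*$.

From now on all quantities are evaluated at $\phi_*$. Since $F_\zeta'=\mathsf n\cdot W_{-1}$, we have

$$\int hF'_{\mu^{-j}c}\,d\ell=c\cdot G_{j-1},\qquad G(\mu)=\int_0^Lh\,R(\ell)^T\mathsf n\,d\ell=\sum_{j\ge0}G_j\mu^j .$$

Step 2 and the parity of the coefficients give $G_j=0$ for $j\ge3$. So $G$ is a polynomial. By Eq. (8) it is bounded on the real axis, and hence it is constant.

*Step 4: the normal vector vanishes.* Fix $\ell_0\in(0,L/2)$ and put

$$G_*(\mu)=\int_{\ell_0}^Lh\,R(\ell,\ell_0)^T\mathsf n\,d\ell=R(\ell_0)G-\int_0^{\ell_0}h\,R(\ell_0,\ell)\mathsf n\,d\ell .$$

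The last expression gives $|G_*|\le Ce^{\ell_0|\mathrm{Im}\,\mu|}$. By the Paley–Wiener–Schwartz theorem, $G_*$ is the Fourier transform of a distribution supported in $[-\ell_0,\ell_0]$.

On $[\ell_0,L]$ the curvature $\kappa=\theta'$ is square integrable. Let $r_1,r_2,r_3$ be the components of $R(\ell,\ell_0)e_3$ in the frame $E,\mathsf n,e_3$. They start from $(0,0,1)$ and satisfy

$$r_1'=\kappa r_2,\qquad r_2'=-\kappa r_1-\mu r_3,\qquad r_3'=\mu r_2 .$$

Write $r_2=-\sin\mu(\ell-\ell_0)+\varrho$. Then

$$\varrho=-\int_{\ell_0}^\ell\cos\mu(\ell-\ell')\,\kappa r_1\,d\ell',\qquad r_1=-\int_{\ell_0}^\ell\kappa\sin\mu(\ell'-\ell_0)\,d\ell'+\int_{\ell_0}^\ell\kappa\varrho\,d\ell' .$$

By Plancherel's theorem the sine integral is bounded in $L^2(\mathbb R,d\mu)$, uniformly in $\ell$. Gronwall's inequality gives the same bound for $\varrho$. By Eq. (8), $\varrho$ has exponential type at most $\ell-\ell_0$. The Paley–Wiener theorem therefore gives

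$$\varrho(\ell,\mu)=\int_{|y|\le\ell-\ell_0}\mathcal K(\ell,y)e^{i\mu y}dy,$$

with $\mathcal K$ square integrable in $(\ell,y)$.

Now $e_3\cdot G_*=\int_{\ell_0}^Lhr_2\,d\ell$. The support property gives

$$\frac i2h(\ell_0+y)+\int_{\ell_0+y}^L\mathcal K(\ell,y)h(\ell)\,d\ell=0\qquad\text{for a.e. }y\in(\ell_0,L-\ell_0).$$

This is a homogeneous Volterra equation with a square integrable kernel, so $h=0$ on $(2\ell_0,L)$. Letting $\ell_0\to0$ gives $h=0$, a contradiction. ∎

### 3.2 Control of the amplitude

Next we choose a phase so that dispersion produces the desired modulus. The resulting pulse must again allow phase control.

**Proposition 6.** *Let $\rho\in C^1(\mathbb R)$ satisfy $0<\rho\le C\langle x\rangle^{-5/4}$. Let $\|v_1\|=\|\rho\|$ and $\varepsilon>0$. There are $s,s'>0$, $x_1\in\mathbb R$ and a function $v^\sharp$ with $|v^\sharp|=\rho$ such that $w=S(s)v^\sharp$ has the following properties:*

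1. *$w$ is admissible;*
2. *$w$ is $C^1$ and nowhere zero on $[x_1,\infty)$;*
3. *$\|w\|_{L^2(-\infty,x_1)}\le\varepsilon$ and $\big\||w|-|S(s')v_1|\big\|\le\varepsilon$.*

*Proof.* It suffices to obtain errors that tend to zero with $\varepsilon$.

*Step 1: transport.* Choose a compact interval $J_0$ and a smooth function $0<\rho_0<\rho$ on it such that $\|\rho_0-\rho\|\le\varepsilon$. Here $\rho_0$ is extended by zero.

The mass of $S(s')v_1$ on any fixed right half-line tends to zero as $s'\to\infty$. This follows by non-stationary phase when $\hat v_1\in C_c^\infty(\mathbb R\setminus\{0\})$, and in general by density. So for large $s'$ there is a smooth positive $\rho_1$, on a compact interval $J_1$ to the left of $J_0$, with

$$\|\rho_1\|=\|\rho_0\|,\qquad\big\|\rho_1-|S(s')v_1|\big\|=O(\varepsilon).$$

Let $\Gamma:J_0\to J_1$ be the increasing diffeomorphism with $\rho_1(\Gamma)^2\Gamma'=\rho_0^2$. Choose a cutoff $0\le\chi\le1$, supported inside $J_0$, with $\|(1-\chi)\rho_0\|\le\varepsilon$.

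The lines $x=y-t(y-\Gamma(y))$, $0\le t\le1$, do not cross. Along them define $k>0$ and $\alpha\ge0$ by

$$k=(y-\Gamma(y))^{-1/2},\qquad k^2\alpha^2\,\partial x/\partial y=\chi(y)^2\rho_0(y)^2 .$$

The lines have velocity $-1/k^2$, so

$$k_t=(-1/k)_x,\qquad k\alpha_t+k_t\alpha-\alpha_x/k=0 .$$

Choose $\Theta$ with $\Theta_x=k$ and $\Theta_t=-1/k$, and put $u_\lambda=\lambda^{-1}\alpha e^{i\lambda\Theta}$. Then

$$\partial_x\partial_tu_\lambda-\lambda^2u_\lambda=\lambda^{-1}\alpha_{xt}e^{i\lambda\Theta},\qquad|\partial_xu_\lambda|=k\alpha+O(1/\lambda).$$

Take $\lambda$ large, $s=\lambda^2$, $u^\flat=u_\lambda(\cdot,0)\in C_c^\infty$ and $v^\flat=u^\flat_x$. Duhamel's formula gives

$$|v^\flat|<\rho,\qquad\|\rho\|^2-\|v^\flat\|^2=O(\varepsilon),\qquad\big\||S(s)v^\flat|-|S(s')v_1|\big\|=O(\varepsilon).\tag{9}$$

The map $u\mapsto\int|S(s)u|^2\partial_xS(s)u\,dx$ is a continuous cubic form on $H^1$. It is not identically zero, because $S(s)$ is invertible on $H^1$ and $I\ne0$ for the soliton of Section 3.4. An arbitrarily small $C_c^\infty$ change of $u^\flat$ therefore makes $I(S(s)v^\flat)\ne0$ and preserves Eq. (9).

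Fix $x_1<x_2$ such that $u^\flat$ is supported in $(x_1,x_2)$ and $\|S(s)v^\flat\|_{L^2(-\infty,x_1)}\le\varepsilon$.

*Step 2: restoring the modulus.* Let $\omega>0$ be a continuous function, to be chosen small. We construct $v^\sharp$, of class $C^1$ on $[x_1,\infty)$, with

$$|v^\sharp|=\rho,\qquad|z[v^\sharp]-u^\flat|\le\omega\quad\text{on }\mathbb R .\tag{10}$$

On any interval $J$, a number of modulus at most $\int_J\rho$ can be written as $e^{i\psi}\cos\vartheta\int_J\rho$. This is the integral of the function equal to $\rho e^{i(\psi\pm\vartheta)}$ on two parts of $J$ with equal $\int\rho$.

Use this to match the integral of $v^\flat$ on each interval of a fine, locally finite partition of $[x_1,\infty)$. Then smooth the jumps of the phase on sufficiently short intervals. This gives Eq. (10) on $[x_1,\infty)$ with as much margin as we wish.

To extend $v^\sharp$ to the left, apply the same matching without smoothing. On $[x_1-1,x_1]$, match the small multiple of $\rho$ whose integral cancels $\int_{x_1}^\infty v^\sharp$. Further left, match zero. Fine partitions give Eq. (10).

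Put $w=S(s)v^\sharp$. Integrating Eq. (5) by parts gives

$$w=v^\sharp+s\,z[v^\sharp]+\int_0^\infty K'(y)\,z[v^\sharp](x+y)\,dy .$$

Take $\omega\le e^{-|x|}$. Then $|w|\le C\langle x\rangle^{-5/4}$, and $w$ is $C^1$ on $[x_1,\infty)$. On $[x_2,\infty)$ take $\omega$ decreasing, with $(s+\|K'\|_{L^1})\omega\le\rho/2$. Then $|w|\ge\rho/2$ there.

The function $w$ is the derivative of $S(s)z[v^\sharp]\in H^1$, so $\int w=0$. As $\|\omega\|\to0$, we have $z[v^\sharp]\to u^\flat$ strongly in $L^2$ and weakly in $H^1$. Consequently

$$I(w)\to I(S(s)v^\flat)\ne0,\qquad\|w-S(s)v^\flat\|^2\to\|\rho\|^2-\|v^\flat\|^2=O(\varepsilon).$$

For small $\omega$, only the possible zeros of $w$ in $[x_1,x_2]$ remain to be removed.

*Step 3: removing zeros.* Before extending $v^\sharp$ to the left, multiply it by $e^{i\phi}$, where $\phi\in C_c^\infty(x_2,x_2+1)$ is real and small. By Eq. (5), the first variation of $w(x)$ for $x\in[x_1,x_2]$ is

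$$-i\int K(y-x)\phi(y)v^\sharp(y)\,dy .$$

This real-linear map of $\phi$ is onto $\mathbb C$. Otherwise $v^\sharp$ would take its values in one real line on $(x_2,x_2+1)$. Being continuous and nonzero, it would then have constant phase there, which contradicts Eq. (10) for small $\omega$.

By compactness, one finite-dimensional space of functions $\phi$, say of dimension $d$, gives surjectivity for all $x\in[x_1,x_2]$ and all small $\phi$. By the implicit function theorem, the pairs $(x,\phi)$ with $w(x)=0$ are covered by $C^1$ images of $(d-1)$-dimensional sets. Their projection to the space of $\phi$ has measure zero. So an arbitrarily small $\phi$ removes all zeros and preserves Eq. (10). The extension to the left does not change $w$ on $[x_1,\infty)$, by Eq. (5). ∎

### 3.3 Proof of the Theorem

Apply Proposition 6 with $\rho=|v_0|$, and put $v_2=S(s')v_1$.

The group $\mathcal G$ preserves the modulus, and Proposition 5 applies to $v_0$ on every right half-line. So $v^\sharp$ lies in the $L^2$ closure of $\mathcal Gv_0$. Proposition 4 gives $v_0\rightsquigarrow v^\sharp$, and one linear stage gives $v^\sharp\rightsquigarrow w$.

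Now apply Propositions 4 and 5 to $w$. They give $w\rightsquigarrow w^\sharp$, where $|w^\sharp|=|w|$ and $w^\sharp$ is within $\varepsilon$ of $|w|e^{i\arg v_2}$ in $L^2(x_1,\infty)$. By property 3, $\|w^\sharp-v_2\|\le4\varepsilon$.

A last linear stage gives $w^\sharp\rightsquigarrow S(-s')w^\sharp$, which is within $4\varepsilon$ of $v_1$. We have used $2+1+2+1$ stages, and $\varepsilon$ is arbitrary. ∎

### 3.4 Solitons and generic pulses

For $a=b=1$, the bright 1SS [3, 5] has the profile

$$u_0=\frac{\alpha_1e^{px}}{f_1},\qquad f_1=1+ic^2p\,e^{2p_rx},\qquad|\alpha_1|=\frac{2\sqrt2\,c\,|p_r|}{|p|},$$

where $c>0$ and $p_r=\mathrm{Re}\,p\ne0$. Its derivative

$$v_0=\alpha_1p\,e^{px}\,\bar f_1/f_1^2$$

decays exponentially, has integral zero and never vanishes. Integrating Eq. (2) over $x$, and evaluating a beta integral, gives

$$iI(v_0)=\int u_0\,dx=\frac{\pi\alpha_1\,(ic^2p)^{-p/(2p_r)}}{2|p_r|\sin\big(\pi p/(2p_r)\big)}\ne0 .$$

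So the Theorem applies. With $\vartheta=|\arg(ip)|\in(0,\pi)$, the mass is

$$\|v_0\|^2=\frac{4|p_r|}{|p|}\int_0^\infty\frac{dr}{1+2r\cos\vartheta+r^2}=4\vartheta .$$

**Corollary 7.** *Every bright 1SS can be steered arbitrarily close to any waveform of mass $4\vartheta$. The possible targets include the 1SS with parameter $\lambda p$ for any $\lambda>0$, at any position and phase, and every 2SS or $N$-soliton of that mass.*

Replacing $p$ by $\lambda p$ divides the width by $\lambda$. In contrast, for $a=b$ the 1SS of [5] undergoes only a translation and a rotation of its phase.

**Corollary 8.** *The conclusion of the Theorem holds for a dense $G_\delta$ set of initial data in $L^2$. If $v$ is any Schwartz function with $\int v=0$, it holds for $v+\lambda v_0$ for almost every $\lambda\in\mathbb C$, where $v_0$ is the soliton above.*

*Proof.* The function $v+\lambda v_0$ has a zero only if $\lambda$ lies on the $C^1$ curve $-v/v_0$, which is a null set. Also, $I(v+\lambda v_0)$ is a polynomial in $\lambda,\bar\lambda$ with leading term $|\lambda|^2\lambda I(v_0)$, so it is nonzero almost everywhere. This proves the second statement. It also shows that the data covered by the Theorem are dense in $L^2$.

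Let $\{\psi_j\}$ be dense in the unit sphere of $L^2$. Let $\mathcal U_{j,l}$ be the set of data having a neighbourhood on which one scheme takes every solution to within $1/l$ of $\|v(0)\|\psi_j$. This set is open by definition and dense by the Theorem. The conclusion holds on $\bigcap_{j,l}\mathcal U_{j,l}$, and Baire's theorem applies. ∎

## 4. Conclusion

Two coefficients that depend only on time can turn any bright 1SS of DLFLE, or a generic pulse, into an arbitrarily good approximation of any waveform of equal mass. This gives a precise and general form to the idea in [5] of producing desired waves by management. The mass condition cannot be removed for solutions that vanish at both ends, since they conserve mass.

The result has three limits.

- The error is measured in $\|u_x\|$, which allows long waves of small mass to remain. Smooth decaying solutions also conserve $\mathrm{Im}\int\bar uu_x\,dx$, so equal mass alone would not suffice for them in the $H^1$ norm.
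- We do not prove uniqueness in our solution class, or exclude loss of mass at the downstream end. The Theorem covers every solution and makes any such loss arbitrarily small.
- The coefficients are large and change sign, and we give no bound on their size.

Removing the hypotheses on the initial pulse, bounding the cost of the control, and treating coupled DLFLE are natural next problems.
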